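\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{enumitem}
\usepackage{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{maintheorem}{Theorem}
\newtheorem{maincorollary}{Corollary}
\renewcommand{\themaintheorem}{\Roman{maintheorem}}
\renewcommand{\themaincorollary}{\Roman{maincorollary}}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\ii}{\mathfrak{i}}
\newcommand{\e}{\varepsilon}
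\newcommand{\cc}{\operatorname{c}}
\newcommand{\vv}{\operatorname{v}}
\newcommand{\ee}{\operatorname{e}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\sng}{\operatorname{sing}}
\newcommand{\END}{\hfill$\vartriangleleft$}
\newcommand{\SEC}[1]{\textsection\,\ref{sec:#1}}

\begin{document}

\begin{center}
\LARGE
Classes of calligraphs by counting leading coefficients
\\[5mm]\large
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Grasegger, El Hilany and Lubbes proved that each calligraph has a unique class:
a triple of integers such that the number of planar realizations of two glued calligraphs
is an inner product of their triples.
We give a short proof of this theorem.
The main difficulty is to locate the base points of coupler curves.
We do this by expanding a branch of the motion into Laurent series
and comparing the number of leading coefficients with the number of edges.
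The theorem then follows from B\'ezout's theorem on $\P^1\times\P^1$.
We also recover the bounds on degrees and genera of coupler curves.

\textbf{MSC Class:} 52C25, 70B15, 14C20
\end{abstract}

\tableofcontents

\section{Introduction}
\label{sec:intro}

A calligraph is a graph with a pinned edge $\{1,2\}$ that moves with one degree of freedom in the plane,
so that its vertex~$0$ draws a ``coupler curve''.
If we glue two calligraphs along the vertices $0$, $1$ and $2$,
then the realizations of the union lie over the intersections of two such curves.
To count them, one has to know how the curves meet at infinity.
We first look at this question for circles; precise definitions follow in \SEC{main}.

\textbf{Warm up example.}
In the coordinates $u=x+\ii y$ and $v=x-\ii y$, where $\ii^2=-1$,
the vertices $1$ and $2$ are pinned at $(0,0)$ and $(1,1)$.
The circle with center $(p,q)$ and squared radius $\lambda\neq0$ has the equation
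\[
(u-p)(v-q)=\lambda.
\]
Its closure in $\P^1\times\P^1$ has bidegree $(1,1)$, and its points at infinity are $(p,\infty)$ and~$(\infty,q)$.
If the center is a vertex whose position depends on the edge lengths, then these two points move with the lengths.
If the center is the vertex $1$, then they are stuck at $(0,\infty)$ and $(\infty,0)$.
However, the slope at $(0,\infty)$ in the local coordinates $u$ and $1/v$ equals $uv=\lambda$, and so the tangent still moves.
The same happens at $(1,\infty)$ and $(\infty,1)$ if the center is the vertex~$2$.

\textbf{Main result.}
We show that every calligraph behaves like these circles:
only the four points above can be stuck, and no tangent at them is stuck (Proposition~\ref{prp:base}).
This gives a new proof of the main theorem of \cite{GHL}, restated here as Theorem~\ref{thm:class}.
The three integers in the class of a calligraph are the bidegree of its coupler curve
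and the multiplicities at the two pairs of stuck points.

\textbf{State of the art.}
The theorem, and the plan of subtracting the base points from a B\'ezout number,
are due to Grasegger, El Hilany and Lubbes \cite{GHL}.
They work in $\P^2$ with infinitely near points, reduce the problem to eight conditions on elimination ideals,
and verify these by degenerating to linear spaces and analyzing walks in graphs with signed edges.
We know of no other proof for the plane.
Gallet, Grasegger, Lubbes and Schicho \cite{GGLS} proved the analogue for the sphere with moduli spaces of stable curves.
A blowup of $\P^1\times\P^1$ in four points appears in their work, and they leave a planar version of their method open.
The components of coupler curves were determined in \cite{LMSW},
and classes were recently used to construct graphs with odd realization numbers \cite{DNS}.

\textbf{Theoretical context.}
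Studying a graph through the orders of the series $u_i-u_j$ and $v_i-v_j$ is an established technique.
It underlies the counting algorithm of \cite{CGGKLS}, the NAC-colorings of \cite{GLS},
and the tropical methods of \cite{trop,STW}.
Our choice of leading coefficients is a form of the greedy spanning tree
behind the Bergman fan of a complete graph \cite{AK}.
What we add is a rescaling argument and a count of transcendence degrees,
which together replace the whole base point analysis of \cite{GHL}.
Apart from this we use textbook facts about curves and generic smoothness.
No statement of \cite{GHL} is assumed.

\textbf{Overview.}
In \SEC{main} we state Theorem~\ref{thm:class} and its Corollary~\ref{cor:class}.
We locate the base points in \SEC{bp} and conclude the proof of the theorem in \SEC{proof}.
The corollary, which is not needed for the theorem, is proven in \SEC{cor}.

\section{Statement of main result}
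\label{sec:main}

The terminology in this section is that of \cite{GHL}.

\subsection{Classes of calligraphs}

A graph $\cG$ is finite and simple, with vertex set $\vv(\cG)\subset\Z_{\geq0}$ and edge set $\ee(\cG)$.
We write $ij$ for the edge $\{i,j\}$. Three basic graphs are given by their edges:
\[
\cL:\ 12,\,01,\qquad\quad
\cR:\ 12,\,02,\qquad\quad
\cC_w:\ 12,\,0w,\,1w,\,2w\quad(w\geq3).
\]
A graph is \emph{minimally rigid} if it has $\nu$ vertices and $2\nu-3$ edges,
and each subgraph with $\nu'\geq2$ vertices has at most $2\nu'-3$ edges.
A \emph{calligraph} is a graph $\cG$ containing the vertex $0$ and the edge $12$
such that $\cG\cup\cC_w$ is minimally rigid for $w\notin\vv(\cG)$.
Two calligraphs form a \emph{calligraphic split} $(\cG,\cG')$
if their common vertices are $0,1,2$ and their only common edge is $12$.
We do not require $\cG\cup\cG'$ to be minimally rigid.

Let $\cG$ be a graph with the edge $12$, and assign complex numbers $\lambda_{ij}$ (squared lengths) to its other edges.
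A \emph{realization} places each vertex $i$ at a point $(x_i,y_i)\in\C^2$,
with $1$ at $(0,0)$ and $2$ at $(1,0)$, so that $(x_i-x_j)^2+(y_i-y_j)^2=\lambda_{ij}$ for these edges.
The \emph{number of realizations} $\cc(\cG)\in\Z_{\geq0}\cup\{\infty\}$ is their number for almost all $\lambda$,
that is, for all $\lambda$ in some dense Zariski open set.
It does not depend on which edge is pinned.
On $\Z^3$ we use the product
\[
(a_0,a_1,a_2)\cdot(a_0',a_1',a_2'):=2\,(a_0a_0'-a_1a_1'-a_2a_2').
\]

\begin{definition}
A \emph{class} is a map $\cG\mapsto[\cG]$ from calligraphs to $\Z^3$ such that:
\begin{enumerate}[label=A\arabic*.,ref=A\arabic*,itemsep=0pt]
\item\label{A1} $[\cL]=(1,1,0)$, $[\cR]=(1,0,1)$, and $[\cC_w]=(2,0,0)$ for every $w\geq3$.
\item\label{A2} $\cc(\cG\cup\cG')=[\cG]\cdot[\cG']$ for every calligraphic split $(\cG,\cG')$.\END
\end{enumerate}
\end{definition}

\begin{maintheorem}[\cite{GHL}]
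\label{thm:class}
There is exactly one class for calligraphs.
\end{maintheorem}

\subsection{Invariants of coupler curves}

The \emph{coupler curve} $T\subset\C^2$ of a calligraph $\cG$ is the Zariski closure of the set of positions of the vertex $0$.
Let $T_1,\ldots,T_N$ be its irreducible components, with geometric genera $g(T_i)$ and singular loci $\sng T_i$.
The \emph{coupler multiplicity} $m$ is the number of realizations that put the vertex $0$ at a given general point of~$T$.
We call $\cG$ \emph{thin} if $\cG\cup\cL\cup\cR$ is $3$-connected
and deleting any one of its edges leaves a minimally rigid graph.
Throughout, a prime marks the corresponding object for a second calligraph~$\cG'$.

\begin{maincorollary}
\label{cor:class}
Let $[\cG]=(a_0,a_1,a_2)$. For almost all edge lengths the following hold.
\begin{enumerate}[label=P\arabic*.,ref=P\arabic*,itemsep=0pt]
\item\label{P1} $a_1,a_2\geq0$ and $a_0\geq a_1+a_2$.
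\item\label{P2} Thin calligraphs have $m=1$.
\item\label{P3} $[\cG]=Nm\,[\cL]$ if $\cG\cup\cL$ is not minimally rigid, and likewise for $\cR$.
\item\label{P4} $mm'\,|T\cap T'|=[\cG]\cdot[\cG']$ for every calligraphic split $(\cG,\cG')$.
\item\label{P5} $\deg T=2a_0/m$.
\item\label{P6} The vector $\sigma:=[\cG]/(Nm)$ is integral, and for $1\leq i\leq N$,
\[
\deg T_i=\sigma\cdot(1,0,0),\qquad
g(T_i)\leq\tfrac12\,\sigma\cdot\bigl(\sigma-(2,1,1)\bigr)+1-|\sng T_i|.
\]
\end{enumerate}
\end{maincorollary}

These are the six properties of \cite{GHL}, with \ref{P1} and \ref{P6} sharpened
and a factor $N$ inserted in \ref{P3} (see Remark~\ref{rmk:P3}).
That all components have the same degree was first shown in \cite{LMSW}.

\section{Base points of calligraphs}
\label{sec:bp}

Let $\cG$ be a calligraph, and put $\V:=\vv(\cG)\setminus\{1,2\}$, $\E:=\ee(\cG)\setminus\{12\}$ and $n:=|\V|$.
Counting the edges of $\cG\cup\cC_w$ gives $|\E|=2n-1$.
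In the coordinates $u_i:=x_i+\ii y_i$ and $v_i:=x_i-\ii y_i$, the realizations are the solutions of
\begin{equation}
\label{eqn:real}
(u_i-u_j)(v_i-v_j)=\lambda_{ij}\quad(ij\in\E),
\qquad\text{where } u_1=v_1=0,\quad u_2=v_2=1.
\end{equation}
We call $\lambda$ \emph{generic over} a subfield $k\subset\C$ if its entries are algebraically independent over~$k$,
and \emph{generic} if this holds for $k=\Q$.
A Laurent series $f\in\C((t))$ has an order $\ord f$, with $\ord 0=\infty$,
and a value $f(0)\in\P^1=\C\cup\{\infty\}$.
Its \emph{leading term} is the term of lowest order.

The next proposition is the heart of the proof.
One should think of $k$ as a field of numbers that do not depend on the edge lengths.

\begin{proposition}
\label{prp:base}
Let $\lambda$ be generic over $k$, and let $(u_i,v_i)_{i\in\V}$ be a solution of \eqref{eqn:real} in $\C((t))$.
Suppose that both coordinates of $p:=(u_0(0),v_0(0))$ lie in $k\cup\{\infty\}$.
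Then, up to interchanging $u$ and $v$, we have $p=(\e,\infty)$ with $\e\in\{0,1\}$,
and the value of $(u_0-\e)\,v_0$ at $t=0$ lies in $\C\setminus k$.
\end{proposition}

\begin{proof}
List the vertices, starting with $1,2,0$.
For each vertex $i\neq1$, choose an earlier vertex $j$ that maximizes $\ord(u_i-u_j)$,
and let $\alpha_it^{r_i}$ be the leading term of $u_i-u_j$.
Likewise, choose an earlier vertex $j'$ that maximizes $\ord(v_i-v_{j'})$,
and let $\beta_it^{-s_i}$ be the leading term of $v_i-v_{j'}$.
If a chosen difference vanishes, then we take both its coefficient and its exponent to be $0$.
Note that $\alpha_2=\beta_2=1$ and $r_2=s_2=0$.

\textbf{Claim 1.}
\emph{If $u_i-u_h$ has finite order $r$, then its leading coefficient is a $\Z$-linear combination of the $\alpha_l$ with $r_l=r$.}

We may assume that $i$ comes after $h$, and we use induction on the position of $i$.
With $j$ the vertex chosen for $i$, write $u_i-u_h=(u_i-u_j)+(u_j-u_h)$.
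The first summand has order at least $r$ by the choice of $j$, and hence so has the second.
The coefficient of $t^r$ in the first is zero, or it is $\alpha_i$ and $r_i=r$.
In the second it is zero or covered by induction. This proves Claim~1.

The same claim holds for the differences $v_i-v_h$.
Since $\lambda_{ij}$ is a nonzero constant, the two factors in \eqref{eqn:real} have opposite orders,
and $\lambda_{ij}$ is the product of their leading coefficients. Therefore
\begin{equation}
\label{eqn:span}
\text{each $\lambda_{ij}$ is a $\Z$-linear combination of products $\alpha_l\beta_h$ with $r_l=s_h$.}
\end{equation}
A \emph{rescaling at level} $r\neq0$ multiplies all $\alpha_l$ with $r_l=r$ by some $\gamma\in\C\setminus\{0\}$,
and divides all $\beta_h$ with $s_h=r$ by $\gamma$.
It changes neither $\alpha_2$, $\beta_2$ nor the products in~\eqref{eqn:span}.
So after any rescalings, the $2n$ numbers $\alpha_i,\beta_i$ with $i\in\V$ generate a field over $k$
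that contains the $2n-1$ algebraically independent numbers $\lambda_{ij}$. Consequently,
\begin{equation}
\label{eqn:both}
\text{no sequence of rescalings brings both $\alpha_0$ and $\beta_0$ into $k$.}
\end{equation}

The difference chosen for the vertex $0$ is $u_0-\e$ for some $\e\in\{0,1\}$.
If $r_0=0$, then $\alpha_0=u_0(0)-\e$ already lies in $k$.
If $r_0\neq0$, then a rescaling at level $r_0$ makes $\alpha_0$ equal to $1$.
The same applies to $\beta_0$ and $s_0$.
We can do both at once unless $r_0=s_0\neq0$, and so by \eqref{eqn:both} this case must occur.
A rescaling now turns $(\alpha_0,\beta_0)$ into $(1,\alpha_0\beta_0)$, and \eqref{eqn:both} gives $\alpha_0\beta_0\notin k$.

Interchanging $u$ and $v$ reverses the sign of $r_0=s_0$, so we may assume $r_0>0$. Then
\[
u_0-\e=\alpha_0t^{r_0}+\cdots
\qquad\text{and}\qquad
v_0=\beta_0t^{-r_0}+\cdots.
\]
Hence $p=(\e,\infty)$, and $(u_0-\e)\,v_0$ has the value $\alpha_0\beta_0$.
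\end{proof}

Borrowing the names from \cite{GHL}, we call the points $(0,\infty)$ and $(\infty,0)$ \emph{$1$-centric},
the points $(1,\infty)$ and $(\infty,1)$ \emph{$2$-centric}, and all four \emph{centric}.

\section{Existence and uniqueness of the class}
\label{sec:proof}

We work with generic edge lengths.
Any two generic assignments are conjugate under an automorphism of $\C$,
so the numbers of solutions, degrees and multiplicities below do not depend on the choice.
As generic assignments are Zariski dense, they give the number of realizations.
Moreover, for any graph and generic $\lambda$,
\begin{equation}
\label{eqn:sard}
\text{the Jacobian matrix of \eqref{eqn:real} has independent rows at every solution.}
\end{equation}
Indeed, the critical values of a polynomial map defined over $\Q$ lie in a proper subvariety defined over $\Q$
(see \cite[Proposition~III.10.6]{Har}).

For a calligraph $\cG$, the solution set $Y\subset\C^{2n}$ of \eqref{eqn:real} is thus a smooth curve,
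a priori possibly empty or reducible.
Let $X$ be its smooth completion, and call the finitely many points of $X\setminus Y$ \emph{ends}.
The position of the vertex $0$ extends to a morphism
\[
\pi=(u_0,v_0)\colon X\to\P^1\times\P^1.
\]
Let $D:=\pi_*X$ be the image divisor. In it the image of each component of $X$ is counted with the degree of $\pi$ on that component,
and contracted components are discarded.

\begin{definition}
\label{def:triple}
Interchanging $u$ and $v$ preserves $Y$ and hence $D$.
So $D$ has a bidegree $(a_0,a_0)$, the same multiplicity $a_1$ at both $1$-centric points,
and the same multiplicity $a_2$ at both $2$-centric points.
We set $[\cG]:=(a_0,a_1,a_2)$.\END
\end{definition}

We recall two standard facts.
First, let $f,g$ be local coordinates at a point $p\in D$.
Each $z\in\pi^{-1}(p)$ on a non-contracted component gives a \emph{branch} of $D$,
of multiplicity $\min(\ord_zf,\ord_zg)$ and with tangent of slope $(f/g)(z)\in\P^1$.
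The multiplicity $\mult_pD$ is the sum of the multiplicities of these branches,
and the tangents of $D$ at $p$ are their tangents.
Second, if two curves have no common tangent at $p$, then their intersection number at $p$
is the product of their multiplicities \cite[Section~3.3]{Ful}.
So if $D$ and $D'$ have a common tangent nowhere,
then B\'ezout's theorem on $\P^1\times\P^1$ \cite[Example~V.1.4.3]{Har} reads
\begin{equation}
\label{eqn:bez}
2a_0a_0'=\sum_{p\in D\cap D'}\mult_pD\cdot\mult_pD'.
\end{equation}

\begin{lemma}
\label{lem:meet}
Let $(\cG,\cG')$ be a calligraphic split and let $(\lambda,\lambda')$ be generic.
Suppose that $z\in X$ and $z'\in X'$ have the same image $p$.
Then $z$ and $z'$ give branches with different tangents.
If $p$ is not centric, then $z\in Y$, $z'\in Y'$, and both branches have multiplicity one.
\end{lemma}

\begin{proof}
First suppose that one of the two points, say $z$, is an end.
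Let $k$ be the algebraic closure of $\Q(\lambda)$ in $\C$, so that $\lambda'$ is generic over $k$.
The curve $X$, its ends and the map $\pi$ are defined over $k$. Hence the coordinates of $p$ lie in $k\cup\{\infty\}$.
We expand the coordinates of $Y'$ in a local parameter at $z'$ and apply Proposition~\ref{prp:base} to $\cG'$.
It shows that $p$ is centric, say $p=(\e,\infty)$, and that the value of $(u_0-\e)\,v_0$ at $z'$ lies in $\C\setminus k$.
The value of $(u_0-\e)\,v_0$ at $z$ lies in $k\cup\{\infty\}$.
No component is contracted to a point at infinity, and these two values
are the slopes of the two branches in the local coordinates $u-\e$ and $1/v$.
So the tangents are different.

Now suppose that $z\in Y$ and $z'\in Y'$. Then $(z,z')$ is a realization of $\cG\cup\cG'$.
The system \eqref{eqn:real} for this graph has $2n+2n'-2$ equations and as many unknowns,
so its Jacobian matrix is invertible by \eqref{eqn:sard}.
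Its kernel consists of the pairs of tangent vectors $\tau$ to $Y$ at $z$ and $\tau'$ to $Y'$ at $z'$
with $d\pi(\tau)=d\pi'(\tau')$.
Hence $\pi$ and $\pi'$ are immersions at $z$ and $z'$, with different tangent directions.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:class}]
We show that Definition~\ref{def:triple} satisfies both axioms, and then that the axioms determine the class.

\textbf{Axiom \ref{A1}.}
For $\cL$ the divisor $D$ is the circle $uv=\lambda_{01}$, and for $\cR$ it is the circle $(u-1)(v-1)=\lambda_{02}$.
For $\cC_w$ it is the sum of the circles $(u-u_w)(v-v_w)=\lambda_{0w}$ for the two positions of $w$,
where $u_w,v_w\notin\{0,1\}$ because $\lambda_{1w},\lambda_{2w}\neq0$.
A circle with center $(p,q)$ has bidegree $(1,1)$, and its points at infinity are the smooth points $(p,\infty)$ and $(\infty,q)$.
This gives the three required triples.

\textbf{Axiom \ref{A2}.}
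By Lemma~\ref{lem:meet}, formula \eqref{eqn:bez} applies.
The centric points contribute $2a_1a_1'+2a_2a_2'$.
By the same lemma, every other point $p$ contributes the number of pairs $(z,z')\in Y\times Y'$ with $\pi(z)=\pi'(z')=p$.
These pairs are exactly the realizations of $\cG\cup\cG'$. Thus
\[
\cc(\cG\cup\cG')=2a_0a_0'-2a_1a_1'-2a_2a_2'=[\cG]\cdot[\cG'].
\]

\textbf{Uniqueness.}
Consider any class.
A calligraph that has the edge $01$ does not form a split with $\cL$, so we use a substitute for $\cL$.
For distinct $w,w'\geq3$, let $\cL^*$ be the graph with edges
\[
12,\quad ww',\quad 0w,\quad 0w',\quad 1w,\quad 1w'.
\]
Let $l\geq3$ be a further vertex.
The graphs $\cL^*\cup\cR$ and $\cL^*\cup\cC_l$ arise from the edge $ww'$
by adding three and four vertices of degree two, respectively.
Each such step preserves minimal rigidity and doubles the number of realizations.
So $\cL^*$ is a calligraph, $\cc(\cL^*\cup\cR)=8$ and $\cc(\cL^*\cup\cC_l)=16$.
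Also $\cc(\cL^*\cup\cL)=0$, since the six distances between four points in the plane are algebraically dependent.
The axioms now force $[\cL^*]=(4,4,0)$.
Interchanging the vertices $1$ and $2$ gives a calligraph $\cR^*$ with $[\cR^*]=(4,0,4)$.

Any calligraph $\cG$ forms a split with each of $\cL^*$, $\cR^*$ and $\cC_w$, provided that $w,w'\notin\vv(\cG)$.
So \ref{A2} prescribes the products of $[\cG]$ with three linearly independent vectors, and this determines $[\cG]$.
\end{proof}

\section{From classes to invariants of coupler curves}
\label{sec:cor}

In this section we use two results from rigidity theory.
A graph is minimally rigid if and only if $0<\cc(\cG)<\infty$ \cite{PG,Lam}.
If a graph is $3$-connected and stays rigid after deleting any edge,
then a generic placement of its vertices in $\C^2$ is determined up to congruence by its edge lengths \cite[Theorem~5.1]{JO}.

\begin{proof}[Proof of Corollary~\ref{cor:class}]
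All numbers in the statement are constant on a dense Zariski open set of edge lengths, so we may take generic lengths.
Let $k$ be the algebraic closure of $\Q(\lambda)$ in $\C$, and let $\overline{T}_i$ be the closure of $T_i$ in $\P^1\times\P^1$.

We have $D\neq0$, since $4a_0=\cc(\cG\cup\cC_w)>0$.
The coordinate ring of $Y$ over $\Q(\lambda)$ is a localization of $\Q[u_i,v_i:i\in\V]$, and hence a domain.
So the automorphisms of $\C$ that fix $\lambda$ permute the components of $Y$ transitively.
It follows that no component is contracted, that
\[
D=m\,(\overline{T}_1+\cdots+\overline{T}_N),
\]
and that all $\overline{T}_i$ have the same bidegree and the same multiplicity at each centric point.
Thus $\sigma=(\sigma_0,\sigma_1,\sigma_2)$ is integral, and $\overline{T}_i$ has bidegree $(\sigma_0,\sigma_0)$,
multiplicity $\sigma_1$ at the $1$-centric points and multiplicity $\sigma_2$ at the $2$-centric points.

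\textbf{\ref{P1}.}
The line $v=\infty$ is not a component of $D$. It has intersection number $a_0$ with $D$ and contains $(0,\infty)$ and $(1,\infty)$.

\textbf{\ref{P5} and \ref{P6}.}
Proposition~\ref{prp:base} over $\Q$ shows that $(\infty,\infty)\notin D$.
So the equation of $T_i$ contains the monomial $u^{\sigma_0}v^{\sigma_0}$, which gives $\deg T_i=2\sigma_0$ and $\deg T=2a_0/m$.
The arithmetic genus of $\overline{T}_i$ is $(\sigma_0-1)^2$,
and a point of multiplicity $\mu$ lowers the geometric genus by at least $\mu(\mu-1)/2$ \cite[Example~V.3.9.2]{Har}. Hence
\[
g(T_i)\leq(\sigma_0-1)^2-\sigma_1(\sigma_1-1)-\sigma_2(\sigma_2-1)-|\sng T_i|,
\]
which is the asserted bound.

\textbf{\ref{P4}.}
The singular points of $T$ are defined over $k$, so by Proposition~\ref{prp:base} they do not lie on $T'$.
By symmetry, each point of $T\cap T'$ is smooth on both curves, and therefore contributes $mm'$ to \eqref{eqn:bez}.
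By Lemma~\ref{lem:meet}, all other points of $D\cap D'$ are centric.

\textbf{\ref{P3}.}
If $01\in\ee(\cG)$, then $uv$ is constant on $T$.
Otherwise $(\cG,\cL)$ is a split, so $\cc(\cG\cup\cL)$ is finite, and it is zero as $\cG\cup\cL$ is not minimally rigid.
Then $T$ misses almost all circles around the vertex $1$, and again $uv$ is constant on each $T_i$.
The constant is nonzero, since $\overline{T}_i$ has bidegree $(\sigma_0,\sigma_0)$.
Hence $\sigma=(1,1,0)$. The case of $\cR$ is symmetric.

\textbf{\ref{P2}.}
Take $z\in Y$ such that $\pi(z)$ is not defined over $k$.
Its $2n$ coordinates are then algebraically independent, so $z$ is a generic placement up to similarity.
Any $\tilde z\in Y$ with $\pi(\tilde z)=\pi(z)$ gives the same edge lengths for $\cG\cup\cL\cup\cR$,
and is therefore congruent to $z$.
As the two agree on the non-collinear vertices $0,1,2$, we get $\tilde z=z$.
\end{proof}

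\begin{remark}
\label{rmk:P3}
The arXiv version of \cite{GHL} states \ref{P3} without the factor $N$.
This factor is needed: the coupler curve of $\cL^*$ consists of $N=2$ circles, its coupler multiplicity is $m=2$,
and $[\cL^*]=(4,4,0)$.
The algorithms of \cite{GHL} are not affected, as they only use that $[\cG]$ is a multiple of $[\cL]$ or $[\cR]$.\END
\end{remark}

\end{document}
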